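\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Capacitated Covering in Two Greedy Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of covering points in a metric space by as few of a given set of balls as possible, where each ball has a capacity and capacities do not decrease with the radius. Bandyapadhyay, Bhowmick, Inamdar and Varadarajan gave a polynomial time algorithm that uses at most $21$ times the optimal number of balls and expands each of them by a factor of at most $9$. We give a short proof of their theorem, which also improves the two constants to $6$ and $3$. Unless $\mathsf{P}=\mathsf{NP}$, no smaller expansion factor permits a constant approximation. The algorithm rounds the natural LP relaxation in two greedy passes, and a single potential function bounds its cost. With one extra step, the same proof gives their Euclidean result, in which balls expand by a factor of $1+\epsilon$.
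\end{abstract}

\section{Introduction}

An instance of \emph{Metric Monotonic Capacitated Covering} (MMCC) consists of a set $P$ of $n$ points and a set $\cb$ of $m$ balls in a metric space. Ball $B_i$ has center $c_i$, radius $r_i$ and a positive integer capacity $U_i$, and $r_i>r_t$ implies $U_i\ge U_t$. A solution \emph{opens} some of the balls, each at most once, and assigns every point to an open ball containing it, with at most $U_i$ points going to $B_i$. We assume that a solution exists, and write $\OPT$ for the least possible number of open balls. The case of equal capacities is called MCC, and the case of $\real^d$ with $d$ constant is called EMCC.

MMCC is as hard to approximate as Set Cover, which motivates bi-criteria guarantees. Let $\beta B_i$ be the ball with center $c_i$ and radius $\beta r_i$. An \emph{$(a,\beta)$-approximation} opens at most $a\cdot\OPT$ balls and respects all capacities, but may assign to $B_i$ any point of $\beta B_i$. The main theorem of Bandyapadhyay, Bhowmick, Inamdar and Varadarajan~\cite{BBIV} is a polynomial time $(21,9)$-approximation for MMCC. They also obtain a $(21,6.47)$-approximation for MCC and an $(O(\epsilon^{-4d}\log(1/\epsilon)),1+\epsilon)$-approximation for EMCC. In the other direction, they observe that an $(O(1),\beta)$-approximation for MCC is NP-hard for every $\beta<3$. Their algorithm rounds an LP solution in three stages: preprocessing, forming clusters of balls, and selecting a ball from each cluster.

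\medskip
\noindent{\bf Related Work.}
Without expansion, Wolsey's greedy algorithm~\cite{Wolsey} gives an $O(\log n)$ approximation. Bandyapadhyay~\cite{B20} obtained constant approximations with expansion $5$ for MMCC and $4.24$ for MCC. His algorithm keeps the clustering and selection stages, and replaces preprocessing by two auxiliary LPs that are rounded separately and then merged. Bandyapadhyay and Basu Roy~\cite{BB20} refined the analysis of the three stages to get a $(15,6.47)$-approximation for MCC. They record the gap between $3$ and $4.24$ as open, and we know of no later work that closes it.

\subsection{Our Results and Contributions}

We prove the following results.
\begin{itemize}
\item A $(6,3)$-approximation for MMCC (Theorem~\ref{thm:main}). This implies all the bi-criteria bounds for MMCC and MCC above.
\item An $(O(\epsilon^{-3d}),1+\epsilon)$-approximation for EMCC (Theorem~\ref{thm:emcc}).
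\end{itemize}
The only outside facts we use are that linear programs can be solved in polynomial time, and that a network with integer capacities has an integral maximum flow, computable in polynomial time.

Several ideas come from~\cite{BBIV}: the LP, the distinction between heavy and light balls, and the greedy choice of a light ball whose opening frees capacity in heavy balls. Our potential function descends from their ``$y$-accumulation''. Treating two classes of points separately, according to the source of their flow, appears in~\cite{B20}. Scaling up part of a fractional assignment is the filtering idea of Lin and Vitter~\cite{LV}, and scanning balls by decreasing radius is familiar from the Vitali covering lemma.

Three changes make the proof simpler.
\begin{enumerate}
\item We preprocess the balls from largest to smallest. As a result, a light ball only ever needs to pass its flow to intersecting balls that are at least as large. There are no clusters and no selection stage, and no ball is expanded twice.
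\item A light ball may split its flow among several heavy balls, and it gives up its old flow even when it is opened. Its whole capacity is then usable, so one rule replaces the three rerouting cases of~\cite{BBIV,B20}.
\item The potential is read off directly from the available capacities. One lemma replaces the four that bound the number of opened light balls in~\cite{BBIV}.
\end{enumerate}

Section~\ref{sec:lp} recalls the LP. Section~\ref{sec:framework} contains the algorithm and the complete proof for MMCC. The details for EMCC are in Appendix~\ref{app:emcc}.

\section{LP relaxation for MMCC}\label{sec:lp}

The variable $y_i$ is the extent to which $B_i$ is open, and $x_{ip}$ is the extent to which $p$ is assigned to $B_i$. We minimize the \emph{cost} $\sum_i y_i$ subject to
\begin{align}
0\le x_{ip}&\le y_i\le 1 && \forall B_i\in\cb,\ \forall p\in P, \label{c:open}\\
\textstyle\sum_{p}x_{ip}&\le y_iU_i && \forall B_i\in\cb, \label{c:cap}\\
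\textstyle\sum_{i}x_{ip}&=1 && \forall p\in P, \label{c:flow}\\
x_{ip}&=0 && \forall B_i\in\cb,\ \forall p\in P\setminus B_i. \label{c:cover}
\end{align}
The optimal cost is at most $\OPT$. We call $x_{ip}$ the \emph{flow} from $B_i$ to $p$, and say that $B_i$ \emph{serves} $p$ if $x_{ip}>0$. For a set $\mathcal S$ of balls, $y(\mathcal S)$ is the sum of their $y$-values.

\section{The Algorithmic Framework}\label{sec:framework}

Starting from an optimal LP solution, we will open some balls and construct a \emph{valid flow}. This means that every point receives one unit, all of it from open balls, and that each open ball $B_i$ sends at most $U_i$ units, all of them to points of $\beta B_i$. Since the capacities are integers, a maximum flow computation turns a valid flow into an assignment of the points to the same expanded balls, as in~\cite{CN}.

The algorithm has two parameters, the expansion factor $\beta$ and a threshold $\alpha$.

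\subsection{The Algorithm for the MMCC Problem}\label{sec:mmcc}

Here we take $\beta=3$ and $\alpha=1/3$. By monotonicity, we can number the balls so that
\[
r_1\ge\dots\ge r_m\qquad\text{and}\qquad U_1\ge\dots\ge U_m.
\]
Say that $B_i$ \emph{dominates} $B_t$ if $i\le t$ and $B_t\cap P\subseteq\beta B_i$. In particular, every ball dominates itself. The metric enters the proof only through the following observation.

\begin{obs}\label{obs:dom}
If $i\le t$ and $B_i$ intersects $B_t$, then $B_i$ dominates $B_t$.
\end{obs}
\begin{proof}
Every point of $B_t$ is within distance $r_i+2r_t\le 3r_i$ of $c_i$.
\end{proof}

\subsubsection{The Preprocessing Step}

The balls take turns in the order $B_1,\dots,B_m$. In the turn of $B_i$, we check whether
\[
y_i<\alpha\le\sum_{t\,:\,B_i\text{ dominates }B_t}y_t .
\]
If not, we do nothing. If so, we raise $y_i$ to exactly $\alpha$ by repeating the following \emph{transfer}. Take a ball $B_t\ne B_i$ that is dominated by $B_i$ and has $y_t>0$. Move the fraction $\min\{1,(\alpha-y_i)/y_t\}$ of $y_t$ to $y_i$, and move the same fraction of each $x_{tp}$ to $x_{ip}$.

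After the last turn, the $y$-values stay fixed. Call $B_i$ \emph{heavy} if $y_i>\alpha$, \emph{medium} if $y_i=\alpha$, and \emph{light} if $y_i<\alpha$, and denote the three classes by $\ch$, $\cm$ and $\cl$. For a light ball $B_\ell$, let $\ch_\ell$ be the set of heavy balls that dominate it.

\begin{lem}\label{lem:pre}
Preprocessing preserves the cost and constraints \eqref{c:open}--\eqref{c:flow}. The resulting solution has the following properties.
\begin{enumerate}
\item A medium ball $B_i$ serves only points of $\beta B_i$. Every other ball serves only points that it contains.
\item If a point $p\in P$ lies in a ball $B_\ell\in\cl$ and receives less than $\alpha$ from $\cm$, then it receives at least $\alpha$ from $\ch_\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
A transfer preserves the cost and \eqref{c:flow}. The part that is moved and the part that is left behind are both scaled copies of the variables of $B_t$, so each satisfies \eqref{c:open} and \eqref{c:cap} with capacity $U_t$. Since $U_t\le U_i$ and $y_i$ stays at most $\alpha$, these constraints continue to hold for $B_i$ too.

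A ball can gain flow only in its own turn, in which case it becomes medium. After its turn, its variables do not change. Hence a ball that gives up flow has never gained any, and serves only points that it contains. Property~1 follows.

For Property~2, let $B_f$ be the first light ball containing $p$, so that $f\le\ell$. Consider the start of the turn of $B_f$. Each of $B_f,\dots,B_m$ that serves $p$ at this moment contains $p$, and so is dominated by $B_f$. As $y_f$ was not raised to $\alpha$, the $y$-values of these balls sum to less than $\alpha$. By \eqref{c:open}, they send less than $\alpha$ to $p$. Thus $p$ receives more than $1-\alpha$ from $B_1,\dots,B_{f-1}$, whose turns are over.

None of this flow comes from a light ball, by Property~1 and the choice of $f$. Less than $\alpha$ of it comes from medium balls. So more than $1-2\alpha=\alpha$ comes from heavy balls that precede $B_\ell$ and contain $p$. By Observation~\ref{obs:dom}, these belong to $\ch_\ell$.
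\end{proof}

\subsubsection{The Main Rounding Step}

The \emph{available capacity} of a heavy ball $B_h$ is $a_h=U_h-\sum_p x_{hp}$, with respect to the current flow. Initially it is non-negative, by \eqref{c:open} and \eqref{c:cap}.

\begin{enumerate}
\item \textbf{Initialization.} Open all heavy and medium balls. Let $Q$ be the set of points of $P$ that receive less than $\alpha$ from $\cm$. For each point of $P\setminus Q$, scale its flow from $\cm$ up to a total of one unit, and cancel its flow from all other balls.

\item \textbf{Processing the Light Balls.} While some unprocessed ball of $\cl$ contains a point of $Q$, choose such a ball $B_\ell$ that maximizes
\[
k=\min\{U_\ell,\ |B_\ell\cap Q|\}.
\]
Let $A$ be the total available capacity of $\ch_\ell$, and process $B_\ell$ as follows.
\begin{enumerate}
\item If $A<y_\ell k$, open $B_\ell$ and choose any $k$ points of $B_\ell\cap Q$. Remove them from $Q$, cancel all flow to them, and send each of them one unit from $B_\ell$.
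\item Whether or not $B_\ell$ was opened, let the balls of $\ch_\ell$ take over all the flow that $B_\ell$ sends to $Q$, filling their available capacities in any order.
\end{enumerate}
\end{enumerate}

\subsubsection{The Analysis of the Rounding Algorithm}

Two facts hold in every iteration.
\begin{itemize}
\item[(F1)] \emph{When $B_\ell$ is chosen, it serves only points of $B_\ell\cap Q$, and its total flow is at most $y_\ell k$.}

An unprocessed light ball never gains flow, and its flow to points outside $Q$ has been cancelled. Its total flow is therefore at most $y_\ell|B_\ell\cap Q|$ by \eqref{c:open}, and at most $y_\ell U_\ell$ by \eqref{c:cap}.

\item[(F2)] \emph{If $B_\ell$ is opened, step (a) raises the total available capacity of $\ch_\ell$ by at least $\alpha k$.}

The flow from a heavy ball to a point does not decrease while the point is in $Q$. So by Property~2, each of the $k$ chosen points was receiving at least $\alpha$ from $\ch_\ell$.
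\end{itemize}

\begin{lem}\label{lem:valid}
Step (b) can always be carried out, and the final flow is valid.
\end{lem}
\begin{proof}
Just before step (b), the available capacity of $\ch_\ell$ is at least $y_\ell k$: either $A\ge y_\ell k$, or (F2) applies and $\alpha>y_\ell$. By (F1), this is enough.

Every point receives one unit after each step. A heavy ball stays within its capacity, and takes over only points of balls that it dominates. A medium ball $B_i$ sends at most $\alpha U_i$ after preprocessing, all of it to $\beta B_i$, and its flows are scaled by at most $1/\alpha$. An opened light ball $B_\ell$ ends up serving just its $k\le U_\ell$ chosen points. Any other light ball ends up with no flow, because it either was processed or contains no point of $Q$.
\end{proof}

It remains to bound the size of the set $\co$ of light balls opened in step (a). Measured in units of $k$, an opening creates at least $\alpha$ available capacity, while processing $B_\ell$ uses at most $y_\ell$. Moreover, an opening happens only when $\ch_\ell$ has almost none left. The next proof makes this precise.

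\begin{lem}\label{lem:count}
$|\co|\le|\ch|+y(\cl)/\alpha$.
\end{lem}
\begin{proof}
With $k\ge1$ the value in the current iteration, let
\[
\Phi=\sum_{B_h\in\ch}\min\{\alpha,\ a_h/k\},\qquad\text{so that}\quad 0\le\Phi\le\alpha|\ch|.
\]
The set $Q$ only shrinks, so by the greedy choice $k$ never increases. Hence $\Phi$ does not decrease between iterations. Now consider the iteration that processes $B_\ell$.

If $B_\ell$ is not opened, then by (F1) the available capacities drop by at most $y_\ell k$ in total. So $\Phi$ drops by at most $y_\ell$.

If $B_\ell$ is opened, the terms of $\Phi$ outside $\ch_\ell$ do not decrease. Before the iteration, the terms of $\ch_\ell$ sum to at most $A/k$. After it, the available capacity of $\ch_\ell$ is at least $A+\alpha k-y_\ell k$, by (F1) and (F2). These terms then sum to at least
\[
\min\Big\{\alpha,\ \sum_{B_h\in\ch_\ell}\frac{a_h}{k}\Big\}
\ \ge\ \min\Big\{\alpha,\ \frac Ak+\alpha-y_\ell\Big\}
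\ =\ \frac Ak+\alpha-y_\ell ,
\]
where the equality uses $A<y_\ell k$. So $\Phi$ rises by at least $\alpha-y_\ell$.

Summing over all iterations gives $\alpha|\co|-y(\cl)\le\alpha|\ch|$.
\end{proof}

\begin{theorem}\label{thm:main}
MMCC admits a $(6,3)$-approximation, and in particular a $(21,9)$-approximation, in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:valid}, we obtain a valid flow with $\beta=3$. Heavy and medium balls have $y$-value at least $\alpha$, so by Lemma~\ref{lem:count} the number of open balls is
\begin{equation}\label{eq:count}
|\ch|+|\cm|+|\co|\ \le\ 2|\ch|+|\cm|+\frac{y(\cl)}{\alpha}\ \le\ \frac2\alpha\,y(\cb)\ \le\ \frac2\alpha\,\OPT .
\end{equation}
For $\alpha=1/3$, this is $6\cdot\OPT$. There are at most $m^2$ transfers and $m$ iterations. All numbers have polynomial size, since a ball that gives up flow in a transfer still has its original ratios $x_{tp}/y_t$.
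\end{proof}

\subsection{The Algorithm for the EMCC Problem}

\paragraph*{Overview of the Algorithm.}
For $\beta=1+\epsilon$, Observation~\ref{obs:dom} fails. We used it only to prove Property~2 of Lemma~\ref{lem:pre}, and in $\real^d$ there is a substitute: the balls through any point fall into $O(\epsilon^{-d})$ classes, within each of which earlier balls dominate later ones. We therefore preprocess with a smaller $\alpha$, and restore Property~2 by opening a few extra balls near each heavy ball. The main rounding step is unchanged. Appendix~\ref{app:emcc} carries this out and proves the following.

\begin{theorem}\label{thm:emcc}
For every $0<\epsilon\le1$, EMCC in $\real^d$ admits an $(O(\epsilon^{-3d}),1+\epsilon)$-approximation in polynomial time. If all radii are equal, the first factor improves to $O(\epsilon^{-2d})$.
\end{theorem}

\begin{thebibliography}{9}

\bibitem{B20}
S.~Bandyapadhyay.
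Improved bounds for metric capacitated covering problems.
In \emph{Proc.\ ESA 2020}, LIPIcs, article 9. arXiv:2006.12454.

\bibitem{BB20}
S.~Bandyapadhyay and A.~Basu Roy.
Approximate covering with lower and upper bounds via LP rounding.
arXiv:2007.11476, 2020.

\bibitem{BBIV}
S.~Bandyapadhyay, S.~Bhowmick, T.~Inamdar, and K.~Varadarajan.
Capacitated covering problems in geometric spaces.
\emph{Discrete \& Computational Geometry}, 63(4):768--798, 2020. arXiv:1707.05170.

\bibitem{CN}
J.~Chuzhoy and J.~Naor.
Covering problems with hard capacities.
\emph{SIAM Journal on Computing}, 36(2):498--515, 2006.

\bibitem{LV}
J.-H.~Lin and J.~S.~Vitter.
$\epsilon$-approximations with minimum packing constraint violation.
In \emph{Proc.\ STOC 1992}, pages 771--782.

\bibitem{Wolsey}
L.~A.~Wolsey.
An analysis of the greedy algorithm for the submodular set covering problem.
\emph{Combinatorica}, 2(4):385--393, 1982.

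\end{thebibliography}

\appendix

\section{The Algorithm for the EMCC Problem}\label{app:emcc}

Let $\beta=1+\epsilon$, $\gamma=\lceil2\sqrt d/\epsilon\rceil^d$ and $\alpha=1/(\gamma+2)$. A \emph{chain} is a set of balls in which each ball dominates all later ones. Any subset of a chain is a chain. We need two geometric lemmas.

\begin{lem}\label{lem:point}
The balls of $\cb$ that contain a given point $q\in\real^d$ can be partitioned into at most $\gamma$ chains.
\end{lem}
\begin{proof}
For each such ball, write $c_i=q+r_iv_i$ with $\|v_i\|\le1$. Divide $[-1,1]^d$ into $\gamma$ cubes of diameter at most $\epsilon$, and group the balls by the cube containing $v_i$. Suppose $B_i$ and $B_t$ are in the same group and $i\le t$. Since $c_i-c_t=(r_i-r_t)v_i+r_t(v_i-v_t)$, we get
\[
\|c_i-c_t\|+r_t\le(r_i-r_t)+\epsilon r_t+r_t\le(1+\epsilon)r_i .
\]
Thus $B_t\subseteq\beta B_i$.
\end{proof}

\begin{lem}\label{lem:ball}
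The balls of $\cb$ that intersect a given ball $B_h\in\cb$ but are not dominated by it can be partitioned into at most $\kappa\gamma$ chains. Here $\kappa=O(\epsilon^{-d})$ in general, and $\kappa=O(1)$ if all radii are equal.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:point}, it suffices to find $\kappa$ points such that each of these balls contains one of them. If $r_h=0$, take $c_h$. Otherwise let $\rho=\epsilon r_h/2$, or $\rho=r_h/2$ if all radii are equal. A ball of radius less than $\epsilon r_h/2$ that intersects $B_h$ is dominated by $B_h$. So each ball in question has radius at least $\rho$, and therefore contains a ball of radius $\rho$ that intersects $B_h$. This smaller ball lies in $2B_h$ and contains a vertex of the grid with side length $\rho/d$. Take the $O((r_h/\rho)^d)$ grid vertices in $2B_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emcc}]
Run the preprocessing step with the present $\alpha$ and $\beta$. All of Lemma~\ref{lem:pre} except Property~2 holds, with the same proof. In addition,
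\begin{equation}\label{eq:chain}
y(\mathcal K)<\alpha\quad\text{for every chain $\mathcal K$ of light balls.}
\end{equation}
Indeed, the first ball of $\mathcal K$ dominates all of $\mathcal K$ and was not raised to $\alpha$. So the inequality held in its turn, and the $y$-value of a light ball never increases.

By \eqref{c:open}, \eqref{eq:chain} and Lemma~\ref{lem:point}, every point receives less than $\gamma\alpha$ from light balls. A point that receives less than $\alpha$ from $\cm$ therefore receives at least $1-(\gamma+1)\alpha=\alpha$ from heavy balls, all of which contain it.

Call a light ball \emph{bad} if it intersects a heavy ball that does not dominate it. By the previous paragraph, Property~2 holds for every light ball that is not bad. By Lemma~\ref{lem:ball}, we can partition the bad balls into at most $\kappa\gamma|\ch|$ chains. Open the first ball $B_i$ of each chain, and let it take over all the flow of its chain. It then serves only points of $\beta B_i$, and by \eqref{c:cap} and \eqref{eq:chain} it sends at most $\alpha U_i$ units.

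Now delete the bad balls from $\cl$ and run the main rounding step, which can only decrease the flow out of the balls just opened. Property~2 holds for all remaining balls of $\cl$, so Lemmas~\ref{lem:valid} and~\ref{lem:count} apply, and we obtain a valid flow. By \eqref{eq:count} and $|\ch|\le\OPT/\alpha$, the number of open balls is at most
\[
\frac2\alpha\,\OPT+\kappa\gamma|\ch|\ \le\ (2+\kappa\gamma)(\gamma+2)\cdot\OPT .
\]
This is $O(\epsilon^{-3d})\cdot\OPT$ in general, and $O(\epsilon^{-2d})\cdot\OPT$ when all radii are equal.
\end{proof}

\end{document}
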